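\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[arrow,matrix]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathcal A}
\newcommand{\sC}{\mathcal C}
\newcommand{\sH}{\mathcal H}
\newcommand{\sL}{\mathcal L}
\newcommand{\sM}{\mathcal M}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\sS}{\mathcal S}
\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\fS}{\mathfrak S}
\newcommand{\F}{\mathbb F}
\newcommand{\bA}{\mathbf A}
\newcommand{\bN}{\mathbf N}
\newcommand{\Fil}{\mathrm{Fil}}
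\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ch}{ch}

\title[Semistable Higgs bundles of arbitrary rank]{Semistable Higgs bundles of arbitrary rank and representations of the fundamental group of a $p$-adic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k=\overline{\F}_p$, let $K$ be a finite extension of $W(k)[1/p]$, and let $X$ be a smooth projective curve over $\sO_K$. For unramified $K$, Lan, Sheng and Zuo attached a $k$-representation of $\pi_1(X_K)$ to each semistable nilpotent Higgs bundle on $X_k$ of degree zero and rank at most $p-1$. We remove the restrictions on the rank and on the ramification. The Higgs--de Rham flow is replaced by a flow of mod $p$ crystals over the Breuil--Kisin prism, which exists and is preperiodic in every rank. Every stable nilpotent Higgs bundle of degree zero lifts to such a crystal. For a generic lift, the limit of the flow descends to the absolute prismatic site and gives a representation of $\pi_1(X_K)$. For unramified $K$ and rank at most $p-1$ we recover the representation of Lan--Sheng--Zuo. In rank $p$ a single Higgs bundle can give infinitely many representations.
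\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$, and put $k=\overline{\F}_p$ and $W=W(k)$. Let $K$ be an extension of $W[1/p]$ of finite degree $e$, and let $X$ be a smooth projective curve over $\sO_K$ with geometrically connected fibres. The purpose of this paper is to construct representations of the arithmetic fundamental group $\pi_1(X_K)$ from semistable Higgs bundles of arbitrary rank on $X_k$.

The model for such constructions is the theorem of Lange and Stuhler \cite{LS} on Frobenius pullbacks of strongly semistable bundles. Lan, Sheng and Zuo \cite{LSZ} replaced Frobenius pullback by the Higgs--de Rham flow. It alternates the inverse Cartier transform $C_1^{-1}$ of Ogus--Vologodsky \cite{OV} with the grading by a Griffiths transverse filtration. For $e=1$ and odd $p$, in any dimension, they proved that a semistable nilpotent Higgs bundle with trivial Chern classes is preperiodic if its rank is at most $p$, and gives a representation of $\pi_1(X_K)$ if its rank is at most $p-1$ \cite[Theorem 1.5, Corollary 1.6]{LSZ}. The existence of a semistable flow in rank at most $p$ is also due to Langer \cite{La}.

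The difficulty in higher rank is that the filtration may have level $p$ or more. Neither $C_1^{-1}$ nor the Fontaine--Laffaille--Faltings functor is then available. In fact Liu and Sheng \cite{LiS} found, on every curve of genus at least two, semistable nilpotent Higgs bundles of large rank which start no semistable Higgs--de Rham flow. So the flow itself has to be changed.

We thicken it. Let $\sX$ be the mod $p$ prismatization of $X$ relative to the Breuil--Kisin prism of a uniformizer $\pi$. It is a formal stack over $k[[u]]$, and we write $\sX_m$ for its reduction modulo $u^m$. It covers the absolute mod $p$ prismatization $\sY$ of $X$. A nilpotent Higgs bundle $(E,\theta)$ on $X_k$ defines a vector bundle $\sC(E,\theta)$ on $\sX_1$. These objects, and the auxiliary choices that we fix once and for all, are described in Section \ref{prelim}. We call a vector bundle $M$ on $\sX$ \emph{semistable} if $M/u$ is semistable of degree zero. Let $F$ denote the absolute Frobenius, and put $K_\infty=K(\pi^{1/p^\infty})$.

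\begin{theorem}[Proposition \ref{Phi}, Theorem \ref{preperiodic}]\label{introflow}
Let $M$ be a semistable bundle on $\sX$ of any rank $r$.
\begin{enumerate}
\item There is a smallest semistable lattice $\Phi(M)$ in $F^*M[1/u]$ containing $F^*M$. It satisfies $u^{e(r-1)}\Phi(M)\subset F^*M$.
\item The flow
$$
\xymatrix@R=1.2pc{
& F^*M\ar@{^{(}->}[dr] && F^*\Phi(M)\ar@{^{(}->}[dr]\\
M\ar[ur]^{F^*} && \Phi(M)\ar[ur]^{F^*} && \cdots}
$$
is preperiodic in the following sense. There are $f\geq1$ and a semistable bundle $N\cong\Phi^f(N)$ such that, for every $n$, one has $\Phi^{jf}(M)/u^n\cong N/u^n$ for $j\gg0$.
\item The limit determines a representation $\rho_M:\pi_1(X_{K_\infty})\to\GL_r(k)$ up to isomorphism.
\end{enumerate}
\end{theorem}

To apply this to a Higgs bundle we need a \emph{lift}, that is, a bundle $M$ on $\sX$ with $M/u\cong\sC(E,\theta)$. We must also pass from $K_\infty$ to $K$, although a lift comes with no descent datum to $\sY$. This is done by our main result.

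\begin{theorem}[Lemma \ref{unobstructed}, Theorem \ref{descent}]\label{main}
Let $(E,\theta)$ be a stable nilpotent Higgs bundle of degree zero on $X_k$, of any rank $r$ and any exponent.
\begin{enumerate}
\item The lifts of $\sC(E,\theta)$ to $\sX_2$ form a nonempty finite dimensional affine space $\bA$ over $k$, and each of them extends to $\sX$.
\item There is a dense open subset $\bA^\circ\subset\bA$ with the following property. For every lift $M$ with $M/u^2\in\bA^\circ$, the representation $\rho_M$ depends only on $M/u^2$ and extends to a representation
$$
\pi_1(X_K)\longrightarrow\GL_r(k).
$$
The extension is the \'etale realization of a mod $p$ absolute prismatic $F$-crystal on $X$ of height at most $r-1$, with coefficients in a finite field.
\end{enumerate}
\end{theorem}

We call the lifts in (2) \emph{generic}. As $\Phi$ commutes with direct sums, we obtain the following.

\begin{corollary}\label{cor}
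Let $(E,\theta)$ be a semistable nilpotent Higgs bundle of degree zero and arbitrary rank $r$ on $X_k$. The direct sum of generic lifts of its stable factors starts a preperiodic flow, whose limit gives an $r$-dimensional $k$-representation of $\pi_1(X_K)$.
\end{corollary}

In \cite{LSZ} the representation is unique. The next theorem identifies our construction with theirs in small rank, and shows that the bound $p-1$ is optimal for independence of the lift.

\begin{theorem}[Theorems \ref{comparison} and \ref{sharp}]\label{introsharp}
Let $K=W[1/p]$ with $p$ odd, and let $M$ be a lift of a stable nilpotent Higgs bundle of degree zero and rank $r$.
\begin{enumerate}
\item If $r\leq p$, the flow of $M$ reduces modulo $u$ to the Higgs--de Rham flow defined by the Simpson filtrations.
\item If $r\leq p-1$, then $\rho_M$ is independent of $M$. Its extension to $\pi_1(X_K)$ is the representation of \cite[Corollary 1.6]{LSZ}, up to duality and a Frobenius twist of the coefficients.
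\item For every genus $g\geq2$ there are a curve $X/W$ and a stable nilpotent Higgs bundle of degree zero and rank $p$ on $X_k$ whose generic lifts give infinitely many non-isomorphic representations of $\pi_1(X_K)$.
\end{enumerate}
\end{theorem}

Our results concern curves only. On surfaces a stable factor of a semistable bundle with numerically trivial Chern classes need not be preperiodic, so Corollary \ref{cor} does not extend (Example \ref{surface}). For a strictly semistable bundle the construction forgets the extensions between the stable factors. Finally, the last sentence of Theorem \ref{main} is our substitute for crystallinity outside the Fontaine--Laffaille range. We do not claim that the representation is a subquotient of a crystalline $\mathbb Z_p$-local system.

The operator $\Phi$ is a form of Langton's semistable reduction \cite{Lt}, in the spirit of Simpson \cite{Si}, Langer \cite{La} and \cite[Appendix A]{LSZ}. Preperiodicity combines the finiteness argument of \cite{LS,LSZ} with the fact that Frobenius improves congruences between modules of bounded height, which is familiar from Breuil--Kisin modules (see for instance \cite{CL}). The main new step is the descent to $K$. The \emph{family} of all lifts does descend. Over a dense open subset of $\bA$, any fixed number of steps of the flow can be carried out in this family. At each step Frobenius brings the descent datum of the parameter space closer to the identity. After finitely many steps a single member of the family descends to a precision high enough for the congruence argument to take over.

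Section \ref{prelim} collects the facts on prismatic crystals that we use. The flow is constructed in Section \ref{flow} and shown to be preperiodic in Section \ref{periodic}. Theorem \ref{main} is proved in Section \ref{arith}. Section \ref{small} contains the comparison with \cite{LSZ} and the two examples.

\section{Preliminaries on prismatic crystals}\label{prelim}

By Krasner's lemma we can choose a uniformizer $\pi$ whose Eisenstein polynomial $P(u)$ has coefficients in some $W(\F_q)$. Let $\fS=W[[u]]$, with $\delta(u)=0$ and prism ideal $(P)$. Write $Z^\Delta$ for the prismatization of a $p$-adic formal scheme $Z$ \cite{BL}, and put
$$
\sS=(\Spf\sO_K)^\Delta\otimes\F_p,\qquad \sY=X^\Delta\otimes\F_p,\qquad \sX=\sY\times_{\sS}\Spf k[[u]].
$$
Thus $\sX(B)=X(W(B)/^{L}P)$ for a $k[[u]]$-algebra $B$ in which $u$ is nilpotent. Here $\fS\to W(B)$ sends $u$ to $[u]$. Vector bundles on $\sX$ and $\sY$ are the mod $p$ crystals on the relative and the absolute prismatic site. We write $\sX_B$ for the base change to a complete $k[[u]]$-algebra $B$, and $T$ for the tangent sheaf of $X_k$. We use the following known facts.

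\smallskip
\noindent\textbf{(P1)} (\cite[Proposition 3.13]{BS1}, \cite[\S7]{BS2}, \cite{BL}.) The map $\Spf k[[u]]\to\sS$ is a flat cover. Its self-product is $\Spf\Lambda$, where
$$
\Lambda=W[[u,u_2]]\{z\}^\wedge/p,\qquad z=(u_2-u)/P(u).
$$
We denote the two flat structure maps by $p_1,p_2:k[[u]]\to\Lambda$, the ideal of the diagonal by $J$, and the ring of the triple product by $\Lambda^{(2)}$.

\smallskip
\noindent\textbf{(P2)} (\cite[Proposition 5.12 and \S6]{BL}.) Let $\Spf R$ be an affine open of the formal completion of $X$ with an \'etale coordinate $t$. Lift it to an algebra $\tilde R$ formally \'etale over $\fS[t]$, and put $\delta(t)=0$. Then $S=\tilde R/p=R_k[[u]]$ is a flat cover of the corresponding open part of $\sX$. We call it a \emph{chart}. Its self-product is given by a flat $S$-algebra $D$, the reduction of the prismatic envelope obtained by adjoining $z=(t_2-t)/P$. Let $J_D$ be the ideal of the diagonal.

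The ring $D/u$ is the divided power Hopf algebra $R_k\langle z\rangle$, and $\sX_1\to X_k$ is a gerbe banded by the divided power hull of $T$. On a chart, a coherent sheaf on $\sX_1$ is a finite $R_k$-module with a nilpotent endomorphism $\theta$. Its stratification is $\sum_n\theta^n\otimes z^{[n]}$.

\smallskip
\noindent\textbf{(P3)} (\cite[Chapters 2 and 3]{Bh}; see also \cite{Og}.) Setting $u=0$ gives the crystalline prism $(W,(p))$. Hence $\sX_1$ is the de Rham stack of the curve $C$ whose Frobenius twist is $X_k$, and $C\to\sX_1\to X_k$ is the relative Frobenius. Sheaves on $\sX_1$ are flat modules on $C$ with nilpotent $p$-curvature, and their cohomology is de Rham cohomology. This holds in families, over finite fields, and functorially for all smooth $\sO_K$-schemes in place of $X$.

\smallskip
\noindent\textbf{(P4)} (\cite[Proposition 9.5]{BL}, \cite[Theorem 2.5]{AHLB}.) The locus $u=0$ in $\sS$ is the classifying stack of $\Spec\Lambda/u$. A complex on it carries a Sen operator $\Theta$, which satisfies the Leibniz rule, and its cohomology is the fibre of $\Theta$. This holds for any perfect residue field.

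\smallskip
\noindent\textbf{(P5)} (\cite[\S3]{BS2}, taken modulo $p$.) For a bounded $p$-adic formal scheme, the crystals $N$ of finite locally free $(\sO_\Delta/p)[1/I]$-modules with an isomorphism $F^*N\cong N$ are equivalent to the $\F_p$-local systems on the generic fibre. The local system is obtained by taking Frobenius invariants on perfect prisms. Here $I$ is the prism ideal; in our case $I=(u^e)$ modulo $p$.

\smallskip
Degrees and semistability on $\sX_1$ are those of flat modules on $C$. In particular $\deg F^*V=p\deg V$ for a vector bundle $V$.

We need two estimates on Frobenius. Estimates of the first kind also occur in \cite{DL}.

\begin{lemma}\label{estimates}
\begin{enumerate}
\item If $a\in J$, then $a^p\in u^pJ$.
\item If $a\in J_D$, then $a^p\in u^eJ_D$. Moreover $z^p\equiv c\,t^{p-1}u^ez$ modulo $u^{e+1}D$ for some $c\in k^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
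Map the prismatic envelope to the Witt vectors of its reduction by the canonical $\delta$-map. The image of $z$ is a vector $(z_0,z_1,\dots)=[z_0]+Vz'$ whose components topologically generate the ideal of the diagonal. The image of $P$ is $[u^e]+Vv$ with $v\in W(k[[u]])^\times$. Let $s=[s_0]+Vs'$ be $[u_2]-[u]$ in case (1), and $[t_2]-[t]$ in case (2). The relation $s=Pz$ reads
$$
s_0=u^ez_0,\qquad (z_0^p,z_1^p,\dots)=v^{-1}\bigl(s'-[u^{ep}]z'\bigr).
$$
The component $s_j$ is a homogeneous polynomial of degree $p^j$ in the two variables, and it is divisible by their difference $s_0$. So the right side of the second equation lies in the ideal $W(u^pJ)$ in case (1), and in $W(u^eJ_D)$ in case (2). The last assertion follows from $s_1\equiv t^{p-1}s_0$ modulo $s_0^2$.
\end{proof}

Thus $\Lambda/u$ is a local ring whose maximal ideal consists of nilpotent elements. Since $u_2/u\in1+J$ is a unit, the ideal $(u)$ descends to $\sS$. Let $\sS_m$ and $\sY_m$ be the loci $u^m=0$.

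\begin{lemma}\label{finite}
For each $m$, the morphism $\sX_m\to\sY_m$ has a model over a finite field with the following property. Over each finite extension of that field, $\sX_m$ and $\sY_m$ carry only finitely many vector bundles of rank $r$ whose pullback to $\sX_1$ is semistable of degree zero, and these bundles have finite automorphism groups.
\end{lemma}

\begin{proof}
We first show that $\sY_m\to\sS_m$ depends only on $X$ modulo $\pi^{2m}$ (compare \cite{HLS}). A point of $\sS_m(B)$ gives an animated $\sO_K$-algebra $\overline W$ with homotopy in degrees $0$ and $1$. The fibre of $\sY_m$ over it is $X(\overline W)$. Flat locally on $B$, the ring $\overline W$ is an algebra over $\fS/(P,u^m)=\sO_K/\pi^m$. So $\pi^m$ is locally null-homotopic and kills $\pi_1(\overline W)$. Two null-homotopies of $\pi^m$ differ by an element of $\pi_1(\overline W)$, hence induce the same null-homotopy of $\pi^{2m}$. Therefore $\overline W$ is canonically an $\sO_K/\pi^{2m}$-algebra, which proves the claim.

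Modulo $\pi^{2m}$ the curve $X$ comes from a smooth proper curve over $W(\F_q)[\pi]$ for some $q$. The stacks of this curve are our models. We now work over a finite field.

For a semistable flat bundle on a curve of genus $g$, consecutive Harder--Narasimhan slopes of the underlying bundle differ by at most $2g-2$. So the semistable flat bundles of rank $r$ and degree zero are bounded, and there are finitely many over a finite field.

By (P3) and (P4), vector bundles on $\sX_1$ and $\sY_1$ have finite cohomology groups. Let $V_1,V_2,V_3$ be descents to $\sY_1$ of one bundle $V$ on $\sX_1$. Let $\Theta_{ij}$ be the Sen operator on $\Hom_{\sX_1}(V_i,V_j)=\End(V)$. The Leibniz rule gives $\Theta_{13}(1)=\Theta_{12}(1)+\Theta_{23}(1)$, and $\Theta_{23}(1)=0$ implies $V_2\cong V_3$. Hence $V$ has at most $\#\End(V)$ descents.

Finally, the lifts of a bundle from level $j$ to level $j+1$, and their infinitesimal automorphisms, are governed by $H^1$ and $H^0$ of a vector bundle at level one. The lemma follows by induction.
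\end{proof}

We now attach crystals to Higgs modules. Fix a smooth formal lift of $X$ to $\fS$; if $e=1$ we take $X\otimes_W\fS$. Let $(E,\theta)$ be a Higgs module on $X_k$ of exponent at most $p-1$, that is, with $\theta^p=0$. Let $A$ be a prism over $\fS$ with a map $R\to A/P$, and let $x:\tilde R\to A$ be an $\fS$-algebra map lifting it. The value of $\sC(E,\theta)$ on $A$ is $E\otimes_xA/(p,u)$. The transition from another lift $x'$ to $x$ is
\begin{equation}\label{transition}
\exp(z\theta)=\sum_{n<p}\frac{z^n\theta^n}{n!},\qquad z=\frac{x'(t)-x(t)}{P},
\end{equation}
where $\theta$ stands for $\theta(\partial_t)$. This is independent of $t$, because $(x'-x)/P$ is a derivation modulo $P$.

The functor $\sC$ extends to all exponents. Indeed, by (P2) the coherent sheaves on $\sX_1$ form a category linear over $\widehat{\Sym}\,T$ which is locally equivalent to that of nilpotent Higgs modules. The local linear equivalences form a gerbe banded by $(\widehat{\Sym}\,T)^\times$. Formula \eqref{transition} trivializes this gerbe modulo $T^p$, and the trivialization extends because $H^2(X_k,T^n)=0$ for all $n$. (Splittings of this kind on curves go back to \cite{OV}.) We fix one extension. Then $\sC$ is an equivalence from nilpotent Higgs modules to coherent sheaves on $\sX_1$. For $\theta=0$ it is pullback from $X_k$. By d\'evissage it preserves ranks and multiplies degrees by $p$, so it preserves stability and semistability.

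\section{The flow in arbitrary rank}\label{flow}

For a coherent sheaf $Q$ on $\sX$ killed by a power of $u$, put $\deg Q=\sum_j\deg(u^jQ/u^{j+1}Q)$. This is additive in exact sequences. Call $Q$ \emph{positive} if all its nonzero quotients have positive degree.

Positive sheaves are stable under quotients and extensions. So every $Q$ has a largest positive subsheaf, and the quotient by it has no nonzero positive subsheaf. For a vector bundle on $\sX_1$, the largest positive subsheaf is the part of positive slopes in the Harder--Narasimhan filtration. A positive sheaf has no nonzero map to a successive extension of semistable bundles of degree zero on $\sX_1$.

Let $L_0$ be a vector bundle on $\sX$. A \emph{lattice} in $L_0[1/u]$ is a coherent subsheaf lying between $u^nL_0$ and $u^{-n}L_0$ for some $n$.

\begin{lemma}\label{height}
Let $M$ be semistable of rank $r$, and put $L_0=F^*M$. Let $L\supset L_0$ be a lattice with $L/L_0$ positive, and let $\Fil^i$ be the image of $L_0\cap u^iL$ in $L_0/u$. Then $\rk\Fil^1<r$, and $\rk\Fil^{i+e}<\rk\Fil^i$ whenever $i\geq1$ and $\Fil^i\neq0$. Moreover $\deg(L/u)=0$ and $u^{e(r-1)}L\subset L_0$.
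\end{lemma}

\begin{proof}
\emph{Step 1: degrees.} Let $G_j$ be the image of $L\cap u^{-j}L_0$ in $L/u$. Multiplication by $u^j$ identifies $G_j/G_{j-1}$ with $\Fil^j/\Fil^{j+1}$. So $\Fil^i$ and $Q_i=(L/u)/G_{i-1}$ have finite filtrations with the same graded pieces. For $i=0$ this gives $\deg(L/u)=\deg(L_0/u)=0$. For $i\geq1$ the sheaf $Q_i$ is a quotient of $L/L_0$, so $\Fil^i$ is zero or has positive degree. In particular $\rk\Fil^1<r$.

\emph{Step 2: a connection.} Work on a chart, and let $\varepsilon:L_0\to L_0\otimes_SD$ be the stratification. It is the Frobenius pullback of that of $M$. By Lemma \ref{estimates}(2) and the relation $t_2-t=u^ez$, the map $\varepsilon-1$ is divisible by $u^e$. Choose an $S$-linear map $\ell:D\to S$ with $\ell(z)=1$, and put
$$
\nabla=u^{-e}(1\otimes\ell)(\varepsilon-1).
$$
This operator is $k[[u]]$-linear. It preserves $L_0$, and $u^e\nabla$ preserves $L$. Hence $\nabla(\Fil^{i+e})\subset\Fil^i$.

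Let $\theta$ be the endomorphism of $M/u$ from (P2), and put $\vartheta=F^*\theta$. Let $\partial$ be the canonical connection of $F^*(M/u)$ in the direction $\partial_t$. Modulo $u$ we have
$$
\nabla=\partial+\beta,\qquad \beta=\sum_{n\geq1}b_n\vartheta^n.
$$
Here $b_n\in R_k$ is the class of $\ell(u^{-e}a_n^p)$, for any lift $a_n\in J_D$ of $z^{[n]}$. By Lemma \ref{estimates}(2), $b_1=ct^{p-1}$. As $\vartheta$ commutes with $\partial$, Jacobson's formula gives
$$
\nabla^p=\beta^p+\partial^{p-1}(\beta)\in-c\vartheta+\vartheta^2R_k[\vartheta].
$$
Since $\vartheta$ is nilpotent, it is therefore a polynomial in $\nabla^p$ with coefficients in $R_k$.

\emph{Step 3: the ranks drop.} Suppose that $i\geq1$ and $\rk\Fil^{i+e}=\rk\Fil^i>0$. Then the generic fibre of $\Fil^i$ is stable under $\nabla$. By Step 2 it is stable under $\vartheta$, and hence under $\partial$. By Cartier descent it is the generic fibre of $F^*V$ for a saturated subsheaf $V\subset M/u$ on $\sX_1$. Then $\Fil^i\subset F^*V$ and $\deg\Fil^i\leq p\deg V\leq0$. This contradicts Step 1.

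It follows that $\Fil^{w+1}=0$ for $w=e(r-1)$. Hence $Q_{w+1}=0$, which means $L=uL+(L\cap u^{-w}L_0)$. Nakayama's lemma gives $L\subset u^{-w}L_0$.
\end{proof}

\begin{proposition}\label{Phi}
Let $M$ be semistable of rank $r$, and put $w=e(r-1)$. Let $\Phi(M)$ be the preimage of the largest positive subsheaf of $u^{-w}F^*M/F^*M$. Then $\Phi(M)$ is the smallest semistable lattice containing $F^*M$. It is the only semistable lattice $L\supset F^*M$ with $L/F^*M$ positive.
\end{proposition}

\begin{proof}
By Lemma \ref{height}, the lattice $L=\Phi(M)$ does not change if $w$ is replaced by $w+1$. So $u^{-1}L/L$ has no nonzero positive subsheaf. It has degree zero, hence it is torsion free and semistable. Thus $L$ is a semistable vector bundle. If $L'\supset F^*M$ is a semistable lattice, the natural map $L/F^*M\to u^{-w}L'/L'$ vanishes, so $L\subset L'$. The last assertion follows by symmetry.
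\end{proof}

We need to know that $\Phi$ respects congruences, also over nonreduced bases.

\begin{definition}
Let $B$ be a $u$-adically complete, $u$-torsion free $k[[u]]$-algebra all of whose maximal ideals have residue field $k$. A \emph{modification of height at most $w$} over $B$ is a pair of vector bundles $L_0\subset L\subset u^{-w}L_0$ on $\sX_B$ with the following property. At each closed point $b$ of $\Spec B$, the fibre $L_b$ is semistable of degree zero and the fibre $(L/L_0)_b$ is positive.
\end{definition}

\begin{lemma}\label{congruence}
Let $L_0\subset L$ and $L_0'\subset L'$ be modifications of height at most $w$ over $B$, and let $w\leq m\leq\infty$. Every morphism $L_0/u^m\to L_0'/u^m$ induces a morphism $L/u^{m-w}\to L'/u^{m-w}$. This is compatible with composition, base change and change of $m$.
\end{lemma}

\begin{proof}
We first show that every morphism $\beta:L/L_0\to Q:=L'/u$ vanishes. On each of finitely many charts, $Q$ is a finite projective module over $R_k\otimes_kB/u$. Expanding in a $k$-basis of $R_k$ shows that there is a smallest ideal $\mathfrak a\subset B/u$ such that the image of $\beta$ lies in $\mathfrak aQ$, and that $\mathfrak a$ is finitely generated. Let $\mathfrak m$ be the ideal of a closed point $b$. The induced map
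$$
(L/L_0)_b\longrightarrow\mathfrak aQ/\mathfrak m\mathfrak aQ=Q_b\otimes_k\mathfrak a/\mathfrak m\mathfrak a
$$
vanishes by positivity. So $\mathfrak a=\mathfrak m\mathfrak a$ for all $\mathfrak m$, and $\mathfrak a=0$.

Regard the given morphism as a map $u^{-w}L_0/u^{m-w}L_0\to u^{-w}L_0'/u^{m-w}L_0'$. By d\'evissage, the induced map $L/L_0\to u^{-w}L'/L'$ is zero. So $L/u^{m-w}L_0$ is sent into $L'/u^{m-w}L_0'$. Reducing modulo $u^{m-w}$ gives the required morphism. The compatibilities are clear from this description.
\end{proof}

Let $M$ and $M'$ be semistable of rank $r$, and put $w=e(r-1)$. By the lemma, an isomorphism $\alpha:M/u^m\cong M'/u^m$ induces
\begin{equation}\label{gain}
\Phi(\alpha):\Phi(M)/u^{pm-w}\cong\Phi(M')/u^{pm-w}.
\end{equation}
Applying the lemma over $\Lambda$ and $\Lambda^{(2)}$, we see likewise that a descent of $M/u^m$ to $\sY_m$ induces a descent of $\Phi(M)/u^{pm-w}$, functorially. In particular $\Phi$ acts on semistable bundles on $\sY$.

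\section{Preperiodicity and representations}\label{periodic}

A \emph{periodic pair} of period $f$ on $\sX$ or $\sY$ is a semistable bundle $N$ with an isomorphism $\psi:\Phi^f(N)\cong N$. Its \emph{lengthenings} are the pairs $(N,\psi_j)$, where
$$
\psi_j=\psi\circ\Phi^f(\psi)\circ\dots\circ\Phi^{(j-1)f}(\psi):\Phi^{jf}(N)\cong N.
$$
Following \cite[\S3]{LSZ}, put $\bN=\bigoplus_{i=0}^{f-1}\Phi^i(N)$, and let $\xi\in\F_{p^f}$ act on the $i$-th summand by $\xi^{p^i}$. Then $\psi$ gives an $\F_{p^f}$-equivariant isomorphism $\Phi(\bN)\cong\bN$. If $N$ has rank $r$, the cokernel of $F^*\bN\to\bN$ is killed by $I^{r-1}$. So $\bN$ is a mod $p$ prismatic $F$-crystal of height at most $r-1$ with coefficients in $\F_{p^f}$.

For a pair on $\sY$, (P5) gives a representation $\pi_1(X_K)\to\GL_r(\F_{p^f})\subset\GL_r(k)$. For a pair on $\sX$, we pull back to the perfection of $\fS$, which is the prism of the completion of $\sO_{K_\infty}$, and get a representation of $\pi_1(X_{K_\infty})$. The two constructions are compatible with restriction. Lengthening extends the field of coefficients, so it does not change the $k$-representation.

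\begin{theorem}\label{preperiodic}
Let $M$ be semistable of rank $r$, and let $m$ be an integer with $(p-1)m>e(r-1)$.
\begin{enumerate}
\item There is a periodic pair $(N,\psi)$ on $\sX$, of some period $f$, such that for every $n$ one has $\Phi^{jf}(M)/u^n\cong N/u^n$ for $j\gg0$.
\item The isomorphism class of its $k$-representation $\rho_M$ does not depend on the choice of the pair. If $\Phi^i(M)/u^m\cong\Phi^i(M')/u^m$ for some $i$, then $\rho_M\cong\rho_{M'}$.
\item If $\Phi^i(M)/u^m$ descends to $\sY_m$ for some $i$, then $(N,\psi)$ can be chosen on $\sY$. In that case $\rho_M$ extends to $\pi_1(X_K)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $w=e(r-1)$ and $M_i=\Phi^i(M)$. For $n\geq m$ we have $pn-w\geq n+1$. So each application of \eqref{gain} gains at least one power of $u$.

We prove (1) and (3) together. Let $\sZ$ be $\sX$ in the first case and $\sY$ in the second. For large $i$ the $M_i/u^m$ are bundles on $\sZ_m$. Take a model of $\sZ_{pm}$ as in Lemma \ref{finite}, over a finite field $\F_q$ so large that one of them is defined over $\F_q$. The bundle $M_{i+1}/u^m$ is the subquotient of $u^{-w}F^*M_i/u^{pm-w}F^*M_i$ determined by the largest positive subsheaf of $u^{-w}F^*M_i/F^*M_i$. That subsheaf is Galois invariant. Hence all later terms are defined over $\F_q$ too. By Lemma \ref{finite} there is an isomorphism
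$$
\alpha_0:M_{i+f}/u^m\cong M_i/u^m
$$
on $\sZ_m$ with $f\geq1$. Increasing $i$, we may assume that $f$ divides $i$.

Put $\alpha_j=\Phi^{jf}(\alpha_0)$. This is an isomorphism $M_{i+(j+1)f}\cong M_{i+jf}$ on $\sZ_{m+j}$. Along the $\alpha_j$, the bundles $M_{i+jf}/u^{m+j}$ form an inverse system. It defines a vector bundle $N$ on $\sZ$ with the required congruences. Since $\Phi^f(\alpha_j)=\alpha_{j+1}$, the functor $\Phi^f$ shifts this system by one step. This gives $\psi$.

For (2), let $(N,\psi)$ and $(N',\psi')$ be pairs as in (1) for $M$ and $M'$. After lengthening they have the same period $f$, and we may identify $N/u^m$ with $N'/u^m$. We argue as in \cite[Proposition 6.12]{LSZ}. The automorphisms $\tau_j=\psi_j'\psi_j^{-1}$ of $N/u^m$ are all defined over one finite field. So $\tau_a=\tau_{a+b}$ for some $a,b\geq1$. On the other hand,
$$
\tau_{a+b}=\psi_b'\circ\Phi^{bf}(\tau_a)\circ\psi_b^{-1}.
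$$
Thus $\tau_a$ is fixed modulo $u^m$ by the operation $\tau\mapsto\psi_b'\circ\Phi^{bf}(\tau)\circ\psi_b^{-1}$. By \eqref{gain}, its iterates are compatible isomorphisms modulo increasing powers of $u$. Their limit is an isomorphism $(N,\psi_b)\cong(N',\psi_b')$.
\end{proof}

\section{Descent to the arithmetic fundamental group}\label{arith}

In this section $V$ is a stable bundle of rank $r$ and degree zero on $\sX_1$, for example $\sC(E,\theta)$ with $(E,\theta)$ as in Theorem \ref{main}. Fix a point $\sigma\in X(\sO_K)$, which exists by Hensel's lemma.

\begin{lemma}\label{unobstructed}
Let $B'\to B$ be a surjection of Artin local $k[[u]]$-algebras with residue field $k$. Every lift of $V$ to $\sX_B$ extends to $\sX_{B'}$.
\end{lemma}

\begin{proof}
We may assume that the kernel has length one. The obstruction lies in $H^2(\sX_1,\mathcal End\,V)$, and its trace is the obstruction for the determinant. By (P3) and Poincar\'e duality, the trace map on $H^2$ is dual to $k\to\End(V)$, which is bijective. So it suffices to treat line bundles of degree zero.

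For these we use the usual argument with the group law of the Jacobian (compare \cite[Proposition 6.15]{MFK}). Let $\sA$ be the analogue of $\sX$ for the Jacobian of $X$. Let $\mu$ be its addition, $q_1$ and $q_2$ the projections, and $\iota:\sX\to\sA$ the map defined by $\sigma$. By (P3), $H^*(\sA_1,\sO)$ is the exterior algebra on $H^1(\sA_1,\sO)$, and $\iota^*$ is bijective on $H^1$. Call a line bundle $L$ on $\sA_B$ multiplicative if $\mu^*L\cong q_1^*L\otimes q_2^*L$.

The obstruction to lifting a multiplicative $L$ is a primitive element of degree two in an exterior algebra. Hence it is zero. Let $L'$ be any lift. The bundle $\mu^*L'\otimes q_1^*L'^{-1}\otimes q_2^*L'^{-1}$ is trivial over $B$, so it is given by a class in $H^1(\sA_1\times\sA_1,\sO)$. This class vanishes on both axes, so it is zero by the K\"unneth formula. Thus $L'$ is again multiplicative.

A line bundle of degree zero on $\sX_1$ has zero $p$-curvature, so it comes from $\mathrm{Pic}^0(X_k)$. It is therefore the pullback of a multiplicative bundle. Since $\iota^*$ is bijective on $H^1$, induction on the length of $B$ shows that all its lifts are pullbacks of multiplicative bundles. Hence they are unobstructed.
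\end{proof}

The lifts of $V$ to $\sX_2$ therefore form an affine space $\bA$ under $H^1(\sX_1,\mathcal End\,V)$, and all of them extend to $\sX$. This proves Theorem \ref{main}(1).

Let $y=(y_1,\dots,y_d)$ be variables. For $0\neq h\in k[y]$ put $B_h=k[y,1/h][[u]]$.

\begin{lemma}\label{family}
Let $\sN$ be a vector bundle on $\sX_{B_h}$. Assume that for each $b\in k^d$ with $h(b)\neq0$, the bundle $\sN|_{y=b}$ on $\sX$ is the Frobenius pullback of a semistable bundle. After replacing $h$ by a nonzero multiple, there is a modification $\sN\subset\sL$ over $B_h$.
\end{lemma}

\begin{proof}
Put $\sL^0=\sN$, and suppose that $\sL^j$ has been defined. Regard $u^{-1}\sL^j/\sL^j$ as a family of flat bundles. Its Harder--Narasimhan filtration over $k(y)$ spreads out. Semistability is open by the usual Quot scheme argument, since invariance under the connection is a closed condition. After shrinking the base we thus find a subbundle which restricts to the largest positive subsheaf at each closed point. Let $\sL^{j+1}$ be its preimage. It is a vector bundle, and its formation commutes with base change.

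Each quotient $(\sL^j/\sN)|_{y=b}$ is positive. By Lemma \ref{height}, at most $er(r-1)$ steps are nontrivial, where $r=\rk\sN$. The last term is the required $\sL$.
\end{proof}

\begin{theorem}\label{descent}
For every $m\geq1$ there are an integer $n$ and a dense open subset $\bA^\circ\subset\bA$ with the following property. For each lift $M$ of $V$ with $M/u^2\in\bA^\circ$, the bundle $\Phi^n(M)/u^m$ depends only on $M/u^2$ and descends to $\sY_m$.
\end{theorem}

Taking $(p-1)m>e(r-1)$ and applying Theorem \ref{preperiodic}, we obtain Theorem \ref{main}(2).

\begin{proof}
\emph{Step 1: the universal lift.} The point $\sigma$ defines a section of $\sY\to\sS$. A \emph{frame} of a bundle is a trivialization along this section. Fix a frame of $V$. The endomorphisms of any lift of $V$ are scalars, so framed lifts have no nontrivial automorphisms. By Schlessinger's criterion and Lemma \ref{unobstructed}, there is a universal framed lift $\sM$ over a power series ring $k[[u,x]]$, where $x=(x_1,\dots,x_d)$.

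Every lift of $V$ to $\sX$ has the form
$$
M_a=\sM|_{x=ua},\qquad a\in k[[u]]^d.
$$
Its framed class modulo $u^2$ is $\bar a=a\bmod u$. Forgetting the frame is a surjective affine linear map $k^d\to\bA$, and such a map is open. So it suffices to prove the assertion for $\bar a$ in a dense open subset of $k^d$.

\emph{Step 2: the universal lift descends.} Vector bundles on $\sX_B$ are given by finitely many modules and isomorphisms on charts. So they commute with filtered colimits of $k[u]/u^j$-algebras $B$. Each ring $\Lambda[x]/(u,x)^j$ is a filtered union of Artin local $k[[u]]$-algebras with residue field $k$. Hence the universal property of $\sM$ holds over $\Lambda[[x]]$, and likewise over $\Lambda^{(2)}[[x]]$.

The base changes of $\sX$ along $p_1$ and $p_2$ are both equal to $\sY\times_\sS\Spf\Lambda$. So $p_2^*\sM$ is a framed lift of $V$ over $\Lambda[[x]]$, regarded as a $k[[u]]$-algebra through $p_1$. The universal property gives a substitution $x\mapsto\gamma(x)\in\Lambda[[x]]^d$ and an isomorphism
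$$
\alpha:p_2^*\sM\cong\gamma^*p_1^*\sM.
$$
By uniqueness, both reduce to the identity modulo $J$, and over $\Lambda^{(2)}$ they satisfy
\begin{equation}\label{cocycle}
\gamma_{13}(x)=\gamma_{12}(\gamma_{23}(x)),\qquad\alpha_{13}=\gamma_{23}^*(\alpha_{12})\circ\alpha_{23}.
\end{equation}
We call a pair with these properties a \emph{descent datum on the family}.

\emph{Step 3: rescaling the parameters.} For families, let $F$ be the absolute Frobenius on $\sX$ and on $\Lambda$, and the identity on the parameters. Then $F^*\sM$ has the descent datum $(\gamma^F,F^*\alpha)$, where $\gamma^F$ is obtained by raising the coefficients of $\gamma$ to the $p$-th power. By Lemma \ref{estimates}(1),
$$
\gamma^F(x)\equiv x\pmod{u^pJ}.
$$
Put $\sN_1=(F^*\sM)|_{x=u^py}$. This is a family over $k[y][[u]]$, and $\sN_1|_{y=a^p}=F^*M_a$. It inherits a descent datum with the substitution
$$
\gamma_1(y)=u^{-p}\,\gamma^F(u_2^p\,y).
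$$
By the last congruence and the relation $u_2/u\in1+J$, the entries of $\gamma_1(y)$ lie in the $u$-adic completion of $\Lambda[y]$, and $\gamma_1(y)-y$ has coefficients in $J$. In particular $\gamma_1(y)-y$ is nilpotent modulo $u$. So $\gamma_1$ acts on the $u$-adic completion $\Lambda_h$ of $\Lambda[y,1/h]$, for every $h$.

\emph{Step 4: the flow in the family.} Using Lemma \ref{family}, choose inductively modifications $\sN_i\subset\sL_i$ over rings $B_{h_i}$, and put $\sN_{i+1}=F^*\sL_i$. By Lemma \ref{congruence} with $m=\infty$, a bundle has at most one modification. Hence, by induction on $i$,
\begin{equation}\label{specialize}
\sL_i|_{y=a^{p^i}}=\Phi^i(M_a)\qquad\text{whenever }h_i(\bar a^{p^i})\neq0.
\end{equation}

Suppose that $\sN_i$ has a descent datum $(\gamma_i,\alpha_i)$. The pullbacks of $\sN_i\subset\sL_i$ by $p_2^*$ and by $\gamma_i^*p_1^*$ are modifications over $\Lambda_{h_i}$. By Lemma \ref{congruence}, $\alpha_i$ extends to an isomorphism $p_2^*\sL_i\cong\gamma_i^*p_1^*\sL_i$. The identities \eqref{cocycle} persist, because they can be checked after inverting $u$. Pulling back by $F$ gives a descent datum on $\sN_{i+1}$ with $\gamma_{i+1}=\gamma_i^F$. Thus every $\sL_n$ has a descent datum, and Lemma \ref{estimates}(1) gives
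$$
\gamma_n(y)\equiv y\pmod{u^{p^{n-1}}}\qquad(n\geq2).
$$

\emph{Step 5: specialization.} Choose $n\geq2$ with $p^{n-1}\geq m$. Modulo $u^m$ the substitution $\gamma_n$ is the identity. So the descent datum of $\sL_n/u^m$ is an isomorphism $p_2^*\sL_n/u^m\cong p_1^*\sL_n/u^m$ satisfying the ordinary cocycle condition. It can be specialized at any $b\in k^d$ with $h_n(b)\neq0$.

Take $b=\bar a^{p^n}$. Since $a^{p^n}\equiv b$ modulo $u^m$, formula \eqref{specialize} gives
$$
\Phi^n(M_a)/u^m\cong(\sL_n/u^m)|_{y=b}.
$$
This bundle depends only on $\bar a$ and descends to $\sY_m$. The condition $h_n(\bar a^{p^n})\neq0$ defines a dense open subset of $k^d$.
\end{proof}

\section{Comparison with the Higgs--de Rham flow}\label{small}

In this section $p$ is odd, $K=W[1/p]$ and $P=u+p$. Then $\delta(P)\equiv1$ modulo $p$. The relation between prismatic crystals and Fontaine modules is known in much greater generality (see \cite{Og,TVX}). We verify directly the part that we need.

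A flat bundle $(H,\nabla)$ on $X_k$ defines a bundle $\sH$ on $\sX_p$. In the notation of \eqref{transition}, its values are $H\otimes_xA/(p,u^p)$. Its transitions are given by Taylor's formula $\sum_{n<p}s^n\nabla_{\partial_t}^n/n!$, where $s=x'(t)-x(t)$.

\begin{proposition}\label{cartier}
Let $(E,\theta)$ be a Higgs bundle of exponent at most $p-1$, let $M$ lift $\sC(E,\theta)$, and put $(H,\nabla)=C_1^{-1}(E,\theta)$. There is a natural isomorphism $F^*M/u^p\cong\sH$.
\end{proposition}

\begin{proof}
Put $\vartheta=F^*\theta$. For the Frobenius lift $t\mapsto t^p$ we have $H=F^*E$ and $\nabla_{\partial_t}=\partial+t^{p-1}\vartheta$. The local models for two Frobenius lifts $F_1,F_2$ are glued by $\exp(\vartheta(F_1(t)-F_2(t))/p)$ \cite[\S3]{LSZ}.

Write $a=x(t)$ and $a'=x'(t)=a+s$, and put $\eta=((a+s)^p-a^p-s^p)/p$. Then $\partial\eta/\partial s\equiv(a+s)^{p-1}$ modulo $s^{p-1}$. So on sections pulled back from $E$, the transition of $\sH$ is $\exp(\eta\vartheta)$. The transition of $F^*M/u^p$ is $\exp(z^p\vartheta)$. Since $s=Pz$, we have modulo $(p,u^p)$
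$$
z^p\equiv z^p\delta(P)+\varphi(P)\delta(z)=\delta(s)=\eta+\delta(a')-\delta(a).
$$
Hence the maps $\exp(\delta(a)\vartheta)$ intertwine the two transitions. For a general Frobenius lift $F_1$, the element $\delta(a)$ is replaced by $(\varphi(a)-x(F_1(t)))/p$. This is compatible with the gluing of $H$.
\end{proof}

\begin{theorem}\label{comparison}
Let $(E,\theta)$ be a semistable nilpotent Higgs bundle of degree zero and rank $r\leq p$, and let $M$ be a lift.
\begin{enumerate}
\item There is a natural isomorphism $\Phi(M)/u\cong\sC(\Gr_{\Fil_S}C_1^{-1}(E,\theta))$, where $\Fil_S$ is the Simpson filtration of \cite[Proposition 6.9]{LSZ}.
\item Suppose that $r\leq p-1$ and $(E,\theta)$ is stable. Then $\rho_M$ is independent of $M$. Its extension to $\pi_1(X_K)$ is dual to the representation of \cite[Corollary 1.6]{LSZ}, up to a Frobenius twist of the coefficients.
\end{enumerate}
\end{theorem}

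\begin{proof}
(1) Put $L_0=F^*M$, so that $L_0/u^p=\sH$. Let $\Fil$ be a Griffiths transverse filtration on $H$ of level at most $p$. The submodule of $u^{-p}L_0/L_0$ generated by the $u^{-i}\Fil^i$ is preserved by Taylor's formula, because $s=uz$ modulo $p$. Let $L(\Fil)$ be its preimage. If the level is at most $p-1$, then $L(\Fil)/u$ is computed from $L_0/u^p$, and Taylor's formula reduces on it to \eqref{transition}. Thus
$$
L(\Fil)/u\cong\sC(\Gr_\Fil H).
$$

The Simpson filtration is obtained from the trivial one by repeating an operation $\xi$ until the graded Higgs module is semistable, and then deleting repeated terms \cite[Appendix A]{LSZ}. The operation is defined by $\xi(\Fil)^{i+1}/\Fil^{i+1}=G^i$, where $G=\bigoplus G^i$ is the maximal destabilizing subsheaf of $\Gr_\Fil H$. So $L(\xi\Fil)/L(\Fil)\cong\sC(G)$, which is positive.

By induction, Lemma \ref{height} applies to $L(\xi\Fil)$. It shows that the nonzero terms of $\xi\Fil$ have strictly decreasing ranks. Hence the level stays at most $r-1\leq p-1$, and no term is repeated. At the end $L(\Fil_S)$ is semistable and $L(\Fil_S)/L_0$ is positive. By Proposition \ref{Phi}, $L(\Fil_S)=\Phi(M)$.

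(2) The independence is Theorem \ref{preperiodic}(2) with $m=1$. Take $M$ generic, with a limit $(N,\psi)$ on $\sY$. By (1), its reduction modulo $u$ is the periodic part of the flow used in \cite{LSZ}, up to a shift and a lengthening. A shift twists the coefficients by Frobenius. After replacing $(N,\psi)$ by the isomorphic pair $(\Phi^fN,\Phi^f\psi)$, the reduction of $\psi$ respects the gradings. Write $\bN/u=\sC(\mathbf E)$ and $H=C_1^{-1}(\mathbf E)$. Let $\bar\psi:\Gr H\cong\mathbf E$ be the reduction of $\Phi(\bN)\cong\bN$. The Fontaine module of \cite[\S3]{LSZ} is $H$, with its Simpson filtration and the local Frobenius maps $F^*\bar\psi$.

Take a small affine open with an invertible coordinate $t$. Let $A=A_{\inf}(\bar R)$, with $u\mapsto[\pi^\flat]$ and $x(t)=[t^\flat]$. Then $A_{\mathrm{cris}}(\bar R)/(p,\Fil^p)=A/(p,u^p)$. In this ring $\Fil^i=(u^i)$ and $\varphi_i(u^ia)=a^p$ for $i\leq p-2$, since $\varphi(P)/p\equiv1$. The contravariant functor of Faltings is the group of maps $\lambda:H\to A/(p,u^p)$ compatible with the filtrations and the $\varphi_i$ \cite[proof of Theorem 2.4]{Fa}.

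A filtered map $\lambda$ induces $\bar\lambda:\Gr H\to A/(p,u)$, given by $u^{-i}\lambda$ in degree $i$. Put $\mu=\bar\lambda\bar\psi^{-1}$, a linear form on $\bN(A)/u$. Compatibility with the $\varphi_i$ says that $\lambda=F^*\mu$. Consider the operation which sends a linear form $\tilde\mu:\bN(A)\to A/p$ to the extension of $F^*\tilde\mu$ to $\Phi(\bN)(A)\cong\bN(A)$. It preserves the set of lifts of $\mu$, and it is a contraction on this set because $r-1\leq p-2$. So $\mu$ has a unique Frobenius equivariant lift. This embeds Faltings' group into the dual of the \'etale realization of $\bN$. Both have dimension $fr$ over $\F_p$, so they are equal.

It remains to compare the Galois actions. An element of the Galois group changes both $x$ and the map $\fS\to A$. The change of $x$ acts on $F^*\bN/u^p$ by Taylor's formula, by Proposition \ref{cartier}. The change of $\fS\to A$ acts through the descent datum of $\bN$ on the chart, which is the identity modulo $J$. By Lemma \ref{estimates}(1), its Frobenius pullback is the identity modulo $u^p$. So the action on $H\otimes A/(p,u^p)$ is the one used by Faltings. All these identifications are induced by isomorphisms of crystals, hence they glue over $X$.
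\end{proof}

\begin{theorem}\label{sharp}
For every $g\geq2$ there are a curve $X/W$ of genus $g$ and a stable nilpotent Higgs bundle of rank $p$ and degree zero on $X_k$ whose generic lifts give infinitely many non-isomorphic representations of $\pi_1(X_K)$.
\end{theorem}

\begin{proof}
Let $X_k$ be a general curve of genus $g$; in particular it is ordinary. Let $E'=\omega^{1/2}\oplus\omega^{-1/2}$, with the tautological Higgs field $\theta'$. By \cite[Theorem 2.1]{LSYZ} there is a lift of $X_k$ to $W/p^2$ for which $H'=C_1^{-1}(E',\theta')$ has a filtration with graded $E'\otimes L$, where $L^2\cong\sO$. Extend this lift to a curve $X$ over $W$. The field $\vartheta'=F^*\theta'$ acts on $H'$ and induces a map
$$
h:F^*T\longrightarrow\mathcal Hom(\Fil^1H',H'/\Fil^1H')\cong T.
$$
This map is nonzero. Otherwise $\Fil^1H'$ would be the kernel of $\vartheta'$, which has negative degree.

Put $(E,\theta)=\Sym^{p-1}(E',\theta')$. Its Higgs field is everywhere regular nilpotent, and it is stable of rank $p$ and degree zero. The bundle $H=C_1^{-1}(E,\theta)=\Sym^{p-1}H'$ has a filtration of level $p-1$ with graded $(E,\theta)$, because $p-1$ is even. By the proof of \cite[Lemma 7.1]{LSZ}, this is the Simpson filtration. So $\Phi$ sends lifts of $V=\sC(E,\theta)$ to lifts of $V$. By \eqref{gain} it induces a self-map of $\bA$.

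The sheaf of endomorphisms of $(E,\theta)$ is $\bigoplus_{j<p}T^j\theta^j$. By the Leray spectral sequence for $\sX_1\to X_k$, the space $H^1(X_k,T^{p-1})$ embeds into $H^1(\sX_1,\mathcal End\,V)$. A cocycle $c=(c_{ij})$ acts on $M\in\bA$ by regluing with $1+uc_{ij}\theta^{p-1}$. This reglues $F^*M/u^{2p}$ with $1+u^pc_{ij}^p\vartheta^{p-1}$, where $\vartheta=F^*\theta$. On $L(\Fil)/u^2$, only the component $\Fil^{p-1}H\to H/\Fil^1H$ of $\vartheta^{p-1}$ survives. Hence, in $\bA$,
$$
\Phi(M+c)=\Phi(M)+\lambda(c),\qquad\lambda(c)=\kappa\,h^{p-1}c^p,
$$
for a constant $\kappa\in k^\times$.

Multiplication by $h$ maps $H^1(T^{p-1})$ onto $H^1(\sO)$, and $h\lambda(c)=\kappa(hc)^p$. As $X_k$ is ordinary, the $p$-linear map $\lambda$ is not nilpotent. So it has a fixed vector $c_0\neq0$.

Fix $M\in\bA^\circ$. For all but finitely many $a\in k$, the point $M+ac_0$ lies in $\bA^\circ$. Let $N_a$ be the limit of the flow of a lift of this point. We have $\Phi^n(M+ac_0)=\Phi^n(M)+a^{p^n}c_0$. Taking $n$ large and sufficiently divisible gives
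$$
N_a/u^2=N_0/u^2+ac_0.
$$
Since $V$ has only scalar automorphisms, the $N_a$ are pairwise non-isomorphic on $\sX$.

Suppose that $a$ and $b$ give isomorphic representations of $\pi_1(X_K)$. After lengthening, (P5) gives an isomorphism $N_a[1/u]\cong N_b[1/u]$ on $\sX$. Multiply it by a power of $u$ so that it maps $N_a$ into $N_b$ and is nonzero modulo $u$. As $V$ is stable, it is then an isomorphism $N_a\cong N_b$. Hence $a=b$.
\end{proof}

We end by showing that Corollary \ref{cor} is special to curves. The example uses the Frobenius direct images studied by Kitadai--Sumihiro \cite{KS} and Sun \cite{Su}.

\begin{example}\label{surface}
A smooth compact quotient of the complex two-ball has $c_1^2=3c_2>0$, and its cotangent bundle is semistable for the canonical polarization. Spreading out gives, for all large $p$, a smooth projective surface $Z/W$ whose special fibre has the same properties. Then
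$$
V=F_*\bigl(\omega_{Z_k}^{(1-p)/2}\bigr)
$$
is semistable of rank $p^2$ (\cite{KS}, \cite[Remark 4.10]{Su}). Let $x_1,x_2$ be the Chern roots of $Z_k$. The Grothendieck--Riemann--Roch theorem gives, numerically,
$$
\ch(V)=\prod_{i=1}^2\ \sum_{|j|\leq(p-1)/2}\exp(jx_i/p)=p^2+\frac{p^2-1}{24}\,(c_1^2-2c_2).
$$
So $c_1(V)\equiv0$ and $\ch_2(V)>0$.

Choose $n$ with $l=n\ch_2(V)>p_g(Z_k)$. The Serre construction gives a locally free extension $V'$ of the ideal of $l$ general points by $\sO$. It is slope semistable, with $c_1=0$ and $\ch_2=-l$. Thus $V^{\oplus n}\oplus V'$, with zero Higgs field, is semistable with numerically trivial Chern classes. One of its stable factors has $\ch_2\neq0$.

Frobenius pullback and the inverse Cartier transform multiply $\ch_2$ by $p^2$. Taking a graded object or changing a lattice does not alter $\ch_2$. Hence this factor starts no preperiodic flow, either in the sense of \cite{LSZ} or in the sense of this paper.
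\end{example}

\end{document}
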